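\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[]{Robinson's Conjecture on the span\\ of derivatives of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a polynomial of degree $n$ with all its zeros in $[-1,1]$. In 1964, R. M. Robinson asked how far apart the extreme zeros of the $k$-th derivative of $p$ can be. He conjectured that the distance is largest for
$$ M_n(x) = (x-1)^{\lceil n/2 \rceil} (x+1)^{\lfloor n/2 \rfloor}.$$
We prove this for all $n$ and $k$. More generally, for every $j$, the same polynomial maximizes the sum of the $j$ largest minus the sum of the $j$ smallest zeros of $p^{(k)}$. Outside a trivial range of parameters it is the only monic maximizer up to reflection. As a consequence, we obtain the best constant by which $k$ differentiations shrink the diameter and the perimeter of the convex hull of the zeros of a complex polynomial of degree $n$.
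\end{abstract}

\maketitle

\section{Introduction}
\subsection{The problem.} The \emph{span} of a real-rooted polynomial is the distance between its largest and its smallest zero. By Rolle's theorem, differentiation does not increase the span. Robinson \cite{robinson} asked how much of it can survive.

\begin{quote} \textbf{Problem} (Robinson, 1964)\textbf{.} Among all polynomials $p$ of degree $n$ whose zeros lie in $[-1,1]$, which ones maximize the span of $p^{(k)}$?
\end{quote}

If $n \geq 2k+2$, one can place $k+1$ zeros at each endpoint and nothing is lost. If $n \leq k+1$, at most one zero remains. The problem therefore concerns the range $k+2 \leq n \leq 2k+1$. Three earlier results describe the situation.
\begin{enumerate}
\item \textbf{Reduction to the endpoints.} Robinson \cite{robinson} showed that the maximum is attained by a polynomial $(x-1)^a(x+1)^{n-a}$. He conjectured that the zeros should be divided between the two endpoints as equally as possible. This amounts to comparing the spans of Jacobi polynomials with different parameters. As $a$ increases both extreme zeros move to the right, so monotonicity of the zeros does not decide the question. We know of no earlier proof of the conjecture.
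\item \textbf{The minimal span.} The opposite problem was solved by Sz.-Nagy \cite{nagy} and again by Meir \& Sharma \cite{meir1, meir2}. For a given span of $p$, the span of $p^{(k)}$ is smallest when all zeros but two sit at the midpoint.
\item \textbf{Upper bounds.} Ravichandran \cite{ravi} used the barrier method to show that $k = cn \geq n/2$ differentiations contract the zeros by a factor $2\sqrt{c(1-c)}$, and deduced a quantitative Gauss--Lucas theorem. This factor is not the exact one. For $k=n-2$, for example, it is too large by a factor that tends to $2\sqrt{2}$.
\end{enumerate}

\subsection{Related results.} We refer to Rahman \& Schmeisser \cite{rahman} for the classical theory of zeros of derivatives, and to Nikolov \cite{nikolov} for estimates on extreme zeros of Jacobi polynomials. The largest zero of $p^{(k)}$ is a concave function of $k$. To our knowledge this goes back to Schur \cite{schur}, and it is also a limiting case of the submodularity theorem of Leake \& Ryder \cite{leake}. Sums of the largest zeros of $p^{(k)}$ are convex functions of the zeros of $p$, by a theorem of Bauschke, G\"uler, Lewis \& Sendov \cite{bgls}. Pereira \cite{pereira} and Malamud \cite{malamud} compared the critical points of a complex polynomial with those of a real-rooted one. Repeated differentiation can also be expressed through the finite free convolutions of Marcus, Spielman \& Srivastava \cite{mss}, see Arizmendi, Garza-Vargas \& Perales \cite{agp}.

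\section{Main Result}
For a real-rooted polynomial $f$ of degree $d$, let $\lambda_1(f) \geq \dots \geq \lambda_d(f)$ be its zeros, repeated according to multiplicity. We write
$$ S_j(f) = \sum_{i=1}^{j} \lambda_i(f) \qquad \mbox{and} \qquad \sigma_j(f) = \sum_{i=1}^{j} \big( \lambda_i(f) - \lambda_{d+1-i}(f) \big),$$
where $j \leq d$ in the first sum and $j \leq d/2$ in the second. Thus $\sigma_1$ is the span. Robinson's candidate is
$$ M_n(x) = (x-1)^{\lceil n/2 \rceil} (x+1)^{\lfloor n/2 \rfloor}.$$

\begin{thm}
Let $1 \leq k \leq n-2$ and $1 \leq j \leq (n-k)/2$. If $p$ is a monic polynomial of degree $n$ with all its zeros in $[-1,1]$, then
$$ \sigma_j\big(p^{(k)}\big) \leq \sigma_j\big(M_n^{(k)}\big).$$
If $n < 2(k+j)$, equality holds only for $p(x) = M_n(x)$ and $p(x) = (-1)^n M_n(-x)$.
\end{thm}

The case $j=1$ is Robinson's conjecture, and the condition $n < 2(k+1)$ is exactly his nontrivial range. For $n \geq 2(k+j)$, the right-hand side equals the trivial bound $2j$. Taken together, the inequalities say that the nested distances $\lambda_i - \lambda_{n-k+1-i}$ for $p^{(k)}$ are weakly majorized by those for $M_n^{(k)}$.

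The extremal derivatives are classical. Put $m = \lfloor n/2 \rfloor$. Rodrigues' formula and the differentiation formulas for Jacobi polynomials \cite[Chapter IV]{szego} show that $M_n^{(k)}$ is a constant multiple of
$$ \begin{cases} P_{n-k}^{(k-m,\,k-m)}(x) & \mbox{if } n = 2m \mbox{ and } k \geq m,\\
P_{n-k}^{(k-m-1,\,k-m)}(x) & \mbox{if } n = 2m+1 \mbox{ and } k \geq m+1,\\
(x-1) P_m^{(1,0)}(x) & \mbox{if } n = 2m+1 \mbox{ and } k = m. \end{cases}$$
We define
$$ \rho_{n,k} = \frac{1}{2}\, \sigma_1\big(M_n^{(k)}\big).$$
For even $n \leq 2k$ this is the largest zero of an ultraspherical polynomial. The same constant governs complex zeros. Let $K(p) \subset \mathbb{C}$ be the convex hull of the zeros of $p$, and let the perimeter of a segment be twice its length.

\begin{corollary}
Let $p$ be a complex polynomial of degree $n$ and let $1 \leq k \leq n-2$. In every direction, the width of $K(p^{(k)})$ is at most $\rho_{n,k}$ times the width of $K(p)$. In particular,
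$$ \operatorname{diam} K\big(p^{(k)}\big) \leq \rho_{n,k} \operatorname{diam} K(p) \qquad \mbox{and} \qquad \operatorname{per} K\big(p^{(k)}\big) \leq \rho_{n,k} \operatorname{per} K(p).$$
The constant is best possible for every $n$ and $k$.
\end{corollary}

\textbf{Open Problems.} Our argument compares Jacobi polynomials $P_{\ell}^{(\alpha,\beta)}$ whose parameters are integers with a fixed sum. We do not know whether the largest zero is a concave function of the real variable $\alpha$ along each line $\alpha + \beta = \mbox{const}$. It is also natural to ask for the analogue of the Corollary for quantities that are not determined by widths, such as the circumradius.

\section{Polynomials with two zeros}
This section explains how the candidates $(x-1)^a(x+1)^{n-a}$ can be compared. From now on we work on $[0,1]$ in place of $[-1,1]$, and $\ell = n-k$ denotes the number of zeros that remain.

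\subsection{Exchanging two parameters.} For $x \in \mathbb{R}^n$, let $p_x(t) = \prod_{i=1}^n (t-x_i)$ and let $e_i(x)$ be the $i$-th elementary symmetric polynomial. Termwise differentiation gives the standard formula (see, for example, \cite[\S 4.1]{hoskins})
\begin{equation} \label{eq:coeff}
\frac{\ell!}{n!}\, p_x^{(n-\ell)}(t) = \sum_{i=0}^{\ell} (-1)^i e_i(x) \frac{\binom{\ell}{i}}{\binom{n}{i}}\, t^{\ell-i}.
\end{equation}
For $0 \leq a, \ell \leq n$, we set
$$ f_a(t) = t^{n-a}(t-1)^a \qquad \mbox{and} \qquad F_{a,\ell} = \frac{\ell!}{n!}\, f_a^{(n-\ell)}.$$
For $f_a$ we have $e_i = \binom{a}{i}$, so the coefficients in \eqref{eq:coeff} are symmetric in $a$ and $\ell$. Hence
\begin{equation} \label{eq:dual}
t^a F_{a,\ell}(t) = t^{\ell} F_{\ell,a}(t).
\end{equation}
This identity is the familiar symmetry of the hypergeometric series in its two upper parameters. Its use here is that $F_{\ell,n}, F_{\ell,n-1}, \dots, F_{\ell,0}$ are, up to constants, the successive derivatives of the single polynomial $f_{\ell}$. Moving one zero of $f_a$ from 1 to 0 therefore has the same effect as differentiating $f_{\ell}$ once more.

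\subsection{Concavity.} Concavity in the order of the derivative now becomes concavity in the number of zeros at the right endpoint.

\begin{proposition}
Let $1 \leq k \leq n-2$, $\ell = n-k$ and $1 \leq j \leq \ell/2$. The numbers $s(a) = S_j(F_{a,\ell})$ satisfy
$$ s(a+1) + s(a-1) \leq 2 s(a) \qquad \mbox{for } 1 \leq a \leq n-1.$$
If $n < 2(k+j)$, the inequality is strict for $a = \lfloor n/2 \rfloor$.
\end{proposition}

Since $f_a(1-t) = (-1)^n f_{n-a}(t)$, the sum of the $j$ smallest zeros of $F_{a,\ell}$ is $j - s(n-a)$. Therefore
\begin{equation} \label{eq:psi}
\psi(a) := \sigma_j(F_{a,\ell}) = s(a) + s(n-a) - j
\end{equation}
is concave and symmetric about $n/2$. This is why the balanced choice is best.

\section{Proofs}
\subsection{Preliminaries.} Let $f$ be real-rooted of degree $d \geq 2$. Differentiation lowers the multiplicity of each zero by one, and Rolle's theorem gives a zero of $f'$ between any two consecutive distinct zeros of $f$. Counting shows that these new zeros are simple and that $f'$ has no others. By induction we obtain the following fact, in which $u_+ = \max(u,0)$.
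\begin{quote}
($*$) The $r$-th derivative of $t^b(t-1)^a$, where $r \leq a+b$, vanishes to order exactly $(b-r)_+$ at 0 and $(a-r)_+$ at 1. Its other zeros are simple and lie in $(0,1)$. In particular, two consecutive derivatives have no common zero in $(0,1)$.
\end{quote}

Suppose that $f'(\mu) = 0 \neq f(\mu)$. Differentiating $f'/f = \sum_i (z-\lambda_i(f))^{-1}$ at $\mu$ shows that
$$ v(\mu) := -\frac{f(\mu)}{f''(\mu)} = \left( \sum_{i=1}^{d} \frac{1}{(\mu - \lambda_i(f))^2} \right)^{-1} > 0.$$
These points $\mu$ are the only finite poles of $f/f'$. Thus, for some $b \in \mathbb{R}$,
\begin{equation} \label{eq:pf}
\frac{f(z)}{f'(z)} = \frac{z}{d} + b - \sum_{\mu} \frac{v(\mu)}{z-\mu}.
\end{equation}

We use two results from the literature, the second only for the Corollary. For $u, w \in \mathbb{R}^d$, we write $u \prec w$ if, for every $j$, the sum of the $j$ largest entries of $u$ is at most that of $w$, with equality for $j=d$. Equivalently, $u$ is a convex combination of permutations of $w$.\\

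\textit{Convexity} (Bauschke, G\"uler, Lewis \& Sendov \cite[\S 3]{bgls}). Let $h$ be a real homogeneous polynomial on $\mathbb{R}^n$, and let $e \in \mathbb{R}^n$ be such that $h(e) > 0$ and $t \mapsto h(te-x)$ is real-rooted for every $x \in \mathbb{R}^n$. Then the sum of the $j$ largest zeros of $t \mapsto h(te-x)$ is a convex function of $x$.

Since $p_x^{(k)}(t) = k!\, e_{n-k}(t-x_1, \dots, t-x_n)$, it follows that
\begin{equation} \label{eq:convex}
x \mapsto S_j\big(p_x^{(k)}\big) \quad \mbox{is convex on } \mathbb{R}^n.
\end{equation}

\textit{Real parts} (Pereira \cite{pereira}, Malamud \cite{malamud}). Let $Z(p)$ be the vector of zeros of a complex polynomial $p$ of degree at least 2, and let $p_{\mathbb{R}}$ be the monic polynomial with zeros $\operatorname{Re} Z(p)$. Then
\begin{equation} \label{eq:pm}
\operatorname{Re} Z(p') \prec Z\big( (p_{\mathbb{R}})' \big).
\end{equation}

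\subsection{The Concavity Lemma.} We need to compare three consecutive derivatives. For $j=1$, the inequality below is the known one mentioned in \S 1.2. We give a proof for all $j$, together with a condition for strictness. The idea is to bound the difference of the two sides from below by an integral over a vertical line, and to expand that integral into a series with nonnegative terms.

\begin{lem}
Let $f$ be a real-rooted polynomial of degree $d \geq 3$ and let $1 \leq j \leq d-2$. Then
$$ S_j(f) + S_j(f'') \leq 2 S_j(f').$$
The inequality is strict if neither $\lambda_j(f')$ nor $\lambda_{j+1}(f')$ is a zero of $f$.
\end{lem}

\begin{proof}[Proof of the Lemma]
Write $\lambda_i$, $\mu_i$ and $\nu_i$ for the zeros of $f$, $f'$ and $f''$, each in decreasing order. We first assume that $f$ has simple zeros and that $\lambda_{j+1} \neq \nu_j$. Differentiating \eqref{eq:pf} gives
$$ R(z) := \frac{\prod_{i=1}^{d} (z-\lambda_i) \prod_{i=1}^{d-2} (z-\nu_i)}{\prod_{i=1}^{d-1} (z-\mu_i)^2} = \frac{d}{d-1} \cdot \frac{f(z) f''(z)}{f'(z)^2} = 1 - W(z),$$
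where
$$ W(z) = \sum_{i=1}^{d-1} \frac{w_i}{(z-\mu_i)^2} \qquad \mbox{and} \qquad w_i = \frac{d}{d-1}\, v(\mu_i) > 0.$$
The function $W$ is strictly convex on $(\mu_{j+1}, \mu_j)$ and equals 1 at the two points $\lambda_{j+1}$ and $\nu_j$ of this interval. Fix $x_0$ strictly between these two points. Then
\begin{equation} \label{eq:small}
|W(x_0+iy)| \leq W(x_0) < 1 \qquad \mbox{for all } y \in \mathbb{R}.
\end{equation}
We evaluate
$$ I = \frac{1}{2\pi} \int_{\mathbb{R}} \log |R(x_0+iy)| \, dy$$
in two ways.

Let $\zeta$ run over the $2d-2$ zeros of $R$ and $\eta$ over its $2d-2$ poles, both with multiplicity. The formula
$$ \int_{\mathbb{R}} \log \frac{y^2+\alpha^2}{y^2+\beta^2} \, dy = 2\pi \big( |\alpha| - |\beta| \big), \qquad \alpha, \beta \in \mathbb{R},$$
shows that $2I = \sum |\zeta - x_0| - \sum |\eta - x_0|$. The zeros of $f$, $f'$ and $f''$ have the same mean, so $\sum (\zeta - x_0) = \sum (\eta - x_0)$. It follows that
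$$ I = \sum (\zeta - x_0)_+ - \sum (\eta - x_0)_+.$$
The poles to the right of $x_0$ are $\mu_1, \dots, \mu_j$, each counted twice. By interlacing, the zeros to the right of $x_0$ are the $2j$ numbers
$$ \lambda_1, \dots, \lambda_j, \qquad \nu_1, \dots, \nu_{j-1}, \qquad \max(\lambda_{j+1}, \nu_j).$$
The multiples of $x_0$ cancel, and we obtain
\begin{equation} \label{eq:first}
I \geq S_j(f) + S_j(f'') - 2 S_j(f').
\end{equation}

For the second evaluation, let $u \neq 0$ be real. Define $\varphi_u(t) = |t| e^{-ut}$ if $ut > 0$ and $\varphi_u(t) = 0$ otherwise. For either sign of $u$,
$$ \int_{\mathbb{R}} \varphi_u(t) e^{iyt} \, dt = \frac{1}{(iy-u)^2}.$$
Hence $y \mapsto W(x_0+iy)$ is the Fourier transform of
$$ \varphi = \sum_{i=1}^{d-1} w_i \, \varphi_{\mu_i - x_0},$$
which is nonnegative, bounded, continuous and integrable. Its convolution powers $\varphi^{*r}$ have the same properties. Since $W(x_0+iy) = O(y^{-2})$, Fourier inversion applies and gives
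$$ \frac{1}{2\pi} \int_{\mathbb{R}} W(x_0+iy)^r \, dy = \varphi^{*r}(0) \geq 0 \qquad \mbox{for all } r \geq 1.$$
By \eqref{eq:small}, the series $\log|1-W| = - \operatorname{Re} \sum_{r \geq 1} W^r/r$ is dominated on the line by the integrable function $|W|/(1-W(x_0))$. Integrating term by term, we find
$$ -I = \sum_{r=1}^{\infty} \frac{\varphi^{*r}(0)}{r} \geq \frac{\varphi^{*2}(0)}{2} = \int_0^{\infty} \varphi(t) \varphi(-t) \, dt \geq w_j w_{j+1} \int_0^{\infty} t^2 e^{-(\mu_j - \mu_{j+1})t} \, dt.$$
Together with \eqref{eq:first}, this proves
\begin{equation} \label{eq:quant}
2 S_j(f') - S_j(f) - S_j(f'') \geq \frac{2 w_j w_{j+1}}{(\mu_j - \mu_{j+1})^3} > 0.
\end{equation}

Every real-rooted $f$ is a limit of polynomials of the same degree that satisfy our two assumptions: first separate the zeros, then add a small constant so that $f(\nu_j) \neq 0$. Zeros depend continuously on the coefficients, so the inequality of the Lemma holds in general. Finally, suppose that $\mu_j$ and $\mu_{j+1}$ are not zeros of $f$. Then they are simple zeros of $f'$, so $\mu_j > \mu_{j+1}$. Along the approximation, $v(\mu_j)$ and $v(\mu_{j+1})$ converge to their positive values for $f$. The lower bound in \eqref{eq:quant} thus has a positive limit.
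\end{proof}

\subsection{Proof of the Proposition}
\begin{proof}
Let $g_a = F_{\ell,a}$. This is a monic polynomial of degree $a$ with zeros in $[0,1]$, and $g_{a+1}' = (a+1) g_a$. By \eqref{eq:coeff}, the sum of all its zeros is $a\ell/n$. By \eqref{eq:dual}, the polynomials $g_a$ and $F_{a,\ell}$ have the same positive zeros, with the same multiplicities. Therefore $s(a)$ is the sum of the $\min(j,a)$ largest zeros of $g_a$. Put
$$ \Delta(a) = s(a+1) - 2s(a) + s(a-1).$$
There are three cases.
\begin{enumerate}
\item If $a < j$, all three terms are sums of all the zeros. These sums are linear in $a$, so $\Delta(a) = 0$.
\item If $a = j$, the only zero left out is the smallest zero of $g_{a+1}$. Therefore $\Delta(a) = -\lambda_{a+1}(g_{a+1}) \leq 0$.
\item If $a > j$, the Lemma applied to $f = g_{a+1}$ gives $\Delta(a) \leq 0$.
\end{enumerate}

Now let $n < 2(k+j)$ and $m = \lfloor n/2 \rfloor$. Then $(m-k)_+ < j$. Also $j \leq m$, since $2j \leq n-k \leq n-1$.

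If $j = m$, then $n = 2m+1$ and $k=1$, so $f_{\ell}$ has a simple zero at 0. The polynomial $g_{m+1}$ is a multiple of $f_{\ell}^{(m)}$ and $m \geq 1$. By ($*$) it does not vanish at 0, and the second case gives $\Delta(m) < 0$.

Suppose that $j < m$. By ($*$), the polynomial $g_m$ vanishes to order $(m-k)_+$ at 1 and to order $(m-\ell)_+$ at 0. Hence $\lambda_i(g_m) \in (0,1)$ whenever $(m-k)_+ < i \leq \min(m,\ell)$. Both $i=j$ and $i=j+1$ are in this range, since $j+1 \leq 2j \leq \ell$. By ($*$) again, neither of these two points is a zero of $g_{m+1}$. The Lemma gives $\Delta(m) < 0$.
\end{proof}

\subsection{Proof of the Theorem}
\begin{proof}
After an affine change of variable, $p = p_x$ with $x \in [0,1]^n$. The polynomial $M_n$ and its reflection become $f_{n-m}$ and $f_m$, where $m = \lfloor n/2 \rfloor$. By \eqref{eq:convex}, the function
\begin{equation} \label{eq:G}
G(x) := \sigma_j\big(p_x^{(k)}\big) = S_j\big(p_x^{(k)}\big) + S_j\big(p_{-x}^{(k)}\big)
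\end{equation}
is convex, so its maximum on the cube is attained at a vertex. For $j=1$ this recovers Robinson's reduction. At a vertex with $a$ coordinates equal to 1, the value of $G$ is the number $\psi(a)$ from \eqref{eq:psi}. By the Proposition, $\psi$ is concave on $\{0, \dots, n\}$. Since $\psi(a) = \psi(n-a)$, its maximum is $\psi(m) = \psi(n-m)$. This proves the inequality.

Assume from now on that $n < 2(k+j)$. The Proposition gives
$$\psi(m+1) + \psi(m-1) < 2\psi(m).$$
By symmetry, $\psi(m+1)$ equals $\psi(m-1)$ for even $n$ and $\psi(m)$ for odd $n$. In both cases $\psi(m-1) < \psi(m)$. By concavity and symmetry, $m$ and $n-m$ are the only maximizers of $\psi$.

It remains to exclude maximizers of $G$ that are not vertices. Such a point lies in the relative interior of a face of positive dimension, and convexity forces $G$ to be constant on that face. The vertices of a face of dimension $D$ realize $D+1$ different values of $a$. Hence $n = 2m+1$, the face is an edge, and its points correspond to the polynomials
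$$ q_{\tau}(t) = (t-\tau) h(t), \qquad h(t) = t^m (t-1)^m, \qquad 0 \leq \tau \leq 1.$$
Both terms in \eqref{eq:G} are convex and their sum is constant on this edge. Thus $S_j(q_{\tau}^{(k)})$ is an affine function of $\tau \in [0,1]$. We show that this is impossible.

Let $r = (m-k)_+$. By ($*$), the polynomial $h^{(k)}$, which has degree $\ell-1$, vanishes to order $r$ at both 0 and 1. It has $N = \ell - 1 - 2r$ further zeros $\mu_1 > \dots > \mu_N$ in $(0,1)$, none of which is a zero of $h^{(k-1)}$. Leibniz' rule and \eqref{eq:pf}, applied to $h^{(k-1)}$, give
$$ q_{\tau}^{(k)} = (t-\tau) h^{(k)} + k h^{(k-1)} = h^{(k)} \cdot (\Phi - \tau), \qquad \Phi(t) = \frac{n}{\ell}\, t + c - \sum_{i=1}^{N} \frac{c_i}{t-\mu_i},$$
with $c \in \mathbb{R}$ and all $c_i > 0$. On each of the $N+1$ components of $\mathbb{R} \setminus \{\mu_1, \dots, \mu_N\}$, the function $\Phi$ has positive derivative and runs from $-\infty$ to $+\infty$. The equation $\Phi(t) = \tau$ therefore has solutions
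$$ t_1(\tau) > \mu_1 > t_2(\tau) > \dots > \mu_N > t_{N+1}(\tau),$$
each of which is real-analytic and strictly increasing in $\tau \in \mathbb{R}$. The zeros of $q_{\tau}^{(k)}$ are these $N+1$ numbers together with 0 and 1, each taken $r$ times.

Put $J = j - r$. We have $J \geq 1$ because $n < 2(k+j)$. We also have $2J \leq \ell - 2r = N+1$, and hence $J \leq N$. For $\tau \in [0,1]$ all zeros of $q_{\tau}^{(k)}$ lie in $[0,1]$, so
$$ S_j\big(q_{\tau}^{(k)}\big) = r + t_1(\tau) + \dots + t_J(\tau).$$
If the right-hand side were affine on $[0,1]$, analyticity would make it affine on $\mathbb{R}$. However, it is strictly increasing, and it is positive on all of $\mathbb{R}$ because $t_i > \mu_i > 0$ for $i \leq N$. No affine function has both properties.
\end{proof}

\subsection{Proof of the Corollary}
\begin{proof}
We pass from real to complex zeros in the same way as Ravichandran \cite{ravi}. The functions $x \mapsto S_j(p_x')$ are symmetric and, by \eqref{eq:convex}, convex. Differentiation also preserves the mean of the zeros. Hence $u \prec w$ implies $Z(p_u') \prec Z(p_w')$. Combining this with \eqref{eq:pm}, we obtain by induction on $k$ that
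$$ \operatorname{Re} Z\big(p^{(k)}\big) \prec Z\Big( \big( (p^{(k-1)})_{\mathbb{R}} \big)' \Big) \prec Z\big( (p_{\mathbb{R}})^{(k)} \big).$$
The horizontal width of $K(p^{(k)})$ is thus at most the span of $(p_{\mathbb{R}})^{(k)}$. By the Theorem and rescaling, this span is at most $\rho_{n,k} \, \sigma_1(p_{\mathbb{R}})$, and $\sigma_1(p_{\mathbb{R}})$ is the horizontal width of $K(p)$. Replacing $p(z)$ by $p(e^{i\theta} z)$ gives the other directions. The diameter is the largest width, and by Cauchy's formula the perimeter is the integral of the width over $0 \leq \theta \leq \pi$. Equality holds throughout for $p = M_n$.
\end{proof}

\section{Comments and Remarks}

\subsection{The Hermite Limit.} With $m = \lfloor n/2 \rfloor$, the elementary symmetric polynomials of the zeros of $M_n$ are the coefficients of $(1-u^2)^m (1+u)^{n-2m}$. Hence $e_{2i} = (-1)^i \binom{m}{i}$ and $e_{2i+1} = O(n^i)$. For fixed $\ell$ and $n \rightarrow \infty$, formula \eqref{eq:coeff} gives
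$$ n^{\ell/2}\, \frac{\ell!}{n!}\, M_n^{(n-\ell)}\left( \frac{x}{\sqrt{n}} \right) \rightarrow \sum_{i=0}^{\lfloor \ell/2 \rfloor} \frac{(-1)^i\, \ell!}{2^i\, i!\, (\ell-2i)!}\, x^{\ell-2i} = He_{\ell}(x).$$
Consequently $\sqrt{n}\, \rho_{n,n-\ell}$ converges to the largest zero of the Hermite polynomial $He_{\ell}$. Hoskins \& Steinerberger \cite{hoskins} proved the same limit, up to a random shift, for i.i.d. zeros with mean zero, unit variance and finite moments of all orders. A shift does not change the span. For fixed $\ell$, choosing the zeros to be independent random signs is therefore asymptotically optimal in Robinson's problem.

\subsection{A Connection to Finite Free Convolutions.} If $P$ and $Q$ are orthogonal projections in $\mathbb{R}^n$ of ranks $a$ and $\ell$, then $PQP$ and $QPQ$ have the same nonzero eigenvalues. Identity \eqref{eq:dual} is the counterpart of this fact for polynomials: it expresses the commutativity of the finite free multiplicative convolution, see \cite{agp, mss}. For the additive convolution $\boxplus$, a conjecture of Leake \& Ryder \cite{leake} includes the inequalities
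$$ S_j(p \boxplus q \boxplus r) + S_j(r) \leq S_j(p \boxplus r) + S_j(q \boxplus r)$$
for real-rooted $p,q,r$, which they proved for $j=1$. The Lemma is the limiting case in which $p$ and $q$ both act as differentiation. We make no claim about the general case.

\subsection{An example.} Let $n=6$, $k=3$ and $j=1$. Then $s(a)$ is the largest zero of the $(6-a)$-th derivative of $t^3(t-1)^3$, with $s(0) = 0$. The values are as follows.
$$ \renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccccccc}
a & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
s(a) & 0 & \frac12 & \frac12 + \frac{1}{2\sqrt{5}} & \frac12 + \frac{\sqrt{3}}{2\sqrt{5}} & 1 & 1 & 1 \\
\psi(a) & 0 & \frac12 & \frac12 + \frac{1}{2\sqrt{5}} & \frac{\sqrt{3}}{\sqrt{5}} & \frac12 + \frac{1}{2\sqrt{5}} & \frac12 & 0
\end{array}$$
The increments of $s$ are approximately $0.500$, $0.224$, $0.164$, $0.113$, $0$, $0$. The balanced value $\psi(3) \approx 0.775$ exceeds $\psi(2) \approx 0.724$. Thus three differentiations multiply the diameter of the zero set of any complex sextic by at most $\rho_{6,3} = \sqrt{3/5}$, with equality for $(x^2-1)^3$.

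\begin{thebibliography}{99}

\bibitem{agp} O. Arizmendi, J. Garza-Vargas and D. Perales, Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{bgls} H. H. Bauschke, O. G\"uler, A. S. Lewis and H. S. Sendov, Hyperbolic polynomials and convex analysis, Canad. J. Math. 53 (2001), 470--488.

\bibitem{hoskins} J. G. Hoskins and S. Steinerberger, A semicircle law for derivatives of random polynomials, arXiv:2005.09809.

\bibitem{leake} J. Leake and N. Ryder, On the further structure of the finite free convolutions, arXiv:1811.06382.

\bibitem{malamud} S. M. Malamud, Inverse spectral problem for normal matrices and the Gauss--Lucas theorem, Trans. Amer. Math. Soc. 357 (2005), 4043--4064.

\bibitem{mss} A. W. Marcus, D. A. Spielman and N. Srivastava, Finite free convolutions of polynomials, Probab. Theory Related Fields 182 (2022), 807--848.

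\bibitem{meir1} A. Meir and A. Sharma, Span of derivatives of polynomials, Amer. Math. Monthly 74 (1967), 527--531.

\bibitem{meir2} A. Meir and A. Sharma, On zeros of derivatives of polynomials, Canad. Math. Bull. 11 (1968), 443--445; addendum, 611.

\bibitem{nikolov} G. Nikolov, On the extreme zeros of Jacobi polynomials, arXiv:2002.02633.

\bibitem{pereira} R. Pereira, Differentiators and the geometry of polynomials, J. Math. Anal. Appl. 285 (2003), 336--348.

\bibitem{rahman} Q. I. Rahman and G. Schmeisser, Analytic Theory of Polynomials, Oxford University Press, 2002.

\bibitem{ravi} M. Ravichandran, Principal submatrices, restricted invertibility and a quantitative Gauss--Lucas theorem, arXiv:1609.04187.

\bibitem{robinson} R. M. Robinson, On the spans of derivatives of polynomials, Amer. Math. Monthly 71 (1964), 504--508.

\bibitem{schur} I. Schur, Zwei S\"atze \"uber algebraische Gleichungen mit lauter reellen Wurzeln, J. Reine Angew. Math. 144 (1914), 75--88.

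\bibitem{nagy} J. v. Sz.-Nagy, \"Uber algebraische Gleichungen mit lauter reellen Wurzeln, Jahresber. Deutsch. Math.-Verein. 27 (1918), 37--43.

\bibitem{szego} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
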